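\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\textsc{Racing for an Uncertain Reward:\\ Equilibria of a Stopping Game with Private Brownian Signals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several players watch private Brownian signals whose common drift is an unknown reward $R$, which takes one positive and one negative value. The first player to stop receives $R$. The two-player game is the open problem of Ekstr\"om that motivated the work of Campbell, Gaitsgori, Groenewald and Karatzas on stochastic deadlines. We prove that a Nash equilibrium in pure strategies exists for any number of players, signal strengths, discount rate and horizon. When $\ex[R]<0$, every equilibrium is strict and consists of first passage times over deterministic boundaries, which solve a coupled system of integral equations. For two players without discounting or horizon, the equilibrium is unique whenever $\ex[R^+]\le\frac23\ex[R^-]$. For identical players we compute the exponential tail of the symmetric equilibrium stopping times. We also show that, as the number of players grows, all profits disappear and the rescaled time of the claim has an explicit limit law, the same for every equilibrium.
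\end{abstract}

\section{Introduction}

Consider the following race. A reward $R$, known to take one positive and one negative value, is on offer to $N\ge2$ players. None of them can see it. Player $i$ sees only her own signal
\begin{equation}\label{signal}
Y_i(t)=R\,t+\varsigma_iW_i(t),\qquad 0\le t<\infty,
\end{equation}
where $\varsigma_i>0$ and $W_1,\dots,W_N$ are independent Brownian motions. Whoever stops first receives $R$, and the others receive nothing. Waiting improves a player's information, but gives her rivals time to move. It also makes winning less attractive, because a reward that nobody else has taken is more likely to be the bad one. Does this game have an equilibrium, and how do the players behave in it?

The question comes from Campbell, Gaitsgori, Groenewald and Karatzas \cite{CGGK}. They solve the problem of a single observer who maximizes $\ex[R\,\one_{\{\tau<\gamma\}}]$, where the law of the deadline $\gamma$ depends on $R$. This extends the hiring problem of Ekstr\"om and Wang \cite{EW}, in which the deadline is conditionally exponential. They report that their work was motivated by an open problem of Ekstr\"om, a game in which two players compete for an unknown reward, and they offer their theorem as a step toward it. The game is described there in words only. We take it to be the game whose best-response problem is theirs: each player's deadline is the first stopping time of her rivals. Their theorem cannot simply be iterated. It requires twice differentiable survival functions, and nothing is known in advance about the law of a rival's stopping time.

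Preemption games with public information go back to Fudenberg and Tirole \cite{FT}. See Laraki and Solan \cite{LS} for $\eps$-equilibria under a common filtration, and Christensen and Oli\'u \cite{CO} for mixed equilibria when all players observe one diffusion. Private states or private types appear in Hopenhayn and Squintani \cite{HS}, Kwon and Palczewski \cite{KP}, and Cao and Palczewski \cite{CP}. Closer to us are races with a common unknown value, studied by Moscarini and Squintani \cite{MS}, Bobtcheff, L\'evy and Mariotti \cite{BLM}, and Bai \cite{Bai}. The curse of winning is central to these papers, but news arrives at Poisson times, so that beliefs move deterministically in between. For Brownian learning about a common state, the closest work is the mean field game of Campbell and Zhang \cite{CZ}. There a continuum of agents interact through a smoothed stopping distribution that changes the strength of their signals, and nobody competes for the reward. We know of no earlier existence or uniqueness theorem for the race \eqref{signal}.

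Our results depend on the ratio $\phi=\ex[R^+]/\ex[R^-]$. If $\phi\ge1$, it is an equilibrium for everyone to stop at once, so the case of interest is $\phi<1$. We prove the following.
\begin{enumerate}[itemsep=0pt]
\item An equilibrium always exists. Every equilibrium is pure, strict and of threshold type, and its boundaries solve a system of integral equations (Theorem \ref{th_main}).
\item For two players without discounting or horizon, the equilibrium is unique if $\phi\le2/3$, whatever the signal strengths. With equal strengths and any $\phi<1$, every equilibrium is symmetric and exactly one is best for both players (Theorem \ref{th_unique}).
\item The tail of the symmetric equilibrium stopping time has an explicit exponent (Theorem \ref{th_tail}). With many players, the bad reward is claimed just often enough to cancel all gains from the good one (Theorem \ref{th_many}).
\end{enumerate}
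We do not decide whether the equilibrium is unique for $2/3<\phi<1$, or for $N\ge3$.

For existence we smooth the game and pass to a limit. Payoffs are discontinuous at ties and at $t=\infty$. We handle both by comparing what each player can secure with the sum of all payoffs, in the spirit of Simon \cite{Simon} and Reny \cite{Reny}. For uniqueness we exchange strategies between two equilibria and add the resulting losses, as in the monotonicity argument of Lasry and Lions \cite{LL}. The basic two-player game turns out to be a constant-sum game plus a term of rank one. That term has the wrong sign for the monotonicity argument, and games of rank one can have many equilibria \cite{Rank1}. The main new step is a lower bound on the loss from \emph{any} deviation, in terms of its effect on the probability of claiming the bad reward. This bound outweighs the rank-one term.

Section \ref{sec_model} defines the game and Section \ref{sec_equiv} rewrites the problem of one player. Section \ref{sec_analysis} states and proves the existence and uniqueness theorems. Section \ref{sec_time} studies the time of the claim, and Section \ref{sec_conclusion} lists open questions. Four technical proofs are deferred to the appendix.

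\section{Model}\label{sec_model}

Let $R=r_1>0$ with probability $p\in(0,1)$ and $R=-r_0<0$ otherwise, and put $\theta=\one_{\{R>0\}}$. Let $U_1,\dots,U_N$ be uniform on $[0,1]$. The variables $R,W_1,\dots,W_N,U_1,\dots,U_N$ are independent. Fix a horizon $T\in(0,\infty]$ and a discount rate $\rho\ge0$, and write
\[
\TT=[0,T]\cap[0,\infty),\qquad \overline\TT=\TT\cup\{\infty\}.
\]
We call the case $\rho=0$, $T=\infty$ the \emph{basic game}.

A \emph{strategy} of player $i$ is a $\overline\TT$-valued stopping time $\tau_i$ of the right-continuous filtration $(\fc_i(t))_{t\ge0}$ generated by $U_i$ and $Y_i$. It is the time at which she claims the reward if nobody has done so before, and the value $\infty$ means that she never claims. Since a claim ends the game, observing the rivals' actions would add no strategies. A strategy is \emph{pure} if it does not depend on $U_i$. Strategies that agree almost surely are identified.

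Ties are split evenly. With $\tau_*=\min_j\tau_j$, the normalized payoff of player $i$ is
\begin{equation}\label{payoff}
J_i(\tau_1,\dots,\tau_N)=\frac1{\ex[R^-]}\,\ex\left[R\,e^{-\rho\tau_i}\,\frac{\one_{\{\tau_i=\tau_*<\infty\}}}{\#\{j:\tau_j=\tau_*\}}\right].
\end{equation}
A profile is a (Nash) \emph{equilibrium} if each $\tau_i$ maximizes $J_i$ given the other strategies. It is \emph{strict} if each $\tau_i$ is the only maximizer, and \emph{symmetric} if all players apply the same rule to their own data. We set
\[
\phi=\frac{\ex[R^+]}{\ex[R^-]}=\frac{p\,r_1}{(1-p)\,r_0},\qquad \ell=\log\frac1\phi,\qquad a_i=\frac{r_0+r_1}{\varsigma_i}.
\]
The players are \emph{identical} if their signal strengths $a_i$ coincide.

If $\phi\ge1$, the profile $\tau_1=\dots=\tau_N=0$ is an equilibrium, since it pays $(\phi-1)/N\ge0$ and any later claim pays $0$. \emph{From now on $\phi<1$, so that $\ell>0$, except in Theorem \ref{th_main}(i).}

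\section{Equivalent Formulations}\label{sec_equiv}

\subsection{The Problem of One Player}

Let $\pr_0,\pr_1$ denote the conditional probabilities given $\theta=0,1$. The log-likelihood ratio of player $i$ is
\[
X_i(t)=\frac{r_0+r_1}{\varsigma_i^2}\Big(Y_i(t)-\frac{r_1-r_0}2\,t\Big)=a_iW_i(t)+\big(\theta-\tfrac12\big)a_i^2t .
\]
Thus $d\pr_1=e^{X_i(\tau)}d\pr_0$ on $\fc_i(\tau)\cap\{\tau<\infty\}$ for every strategy $\tau$. Let $\mu^j_\theta$ be the law of $\tau_j$ under $\pr_\theta$. Put $S^j_\theta(t)=\pr_\theta(\tau_j>t)$, with the conventions $S^j_\theta(0-)=1$ and $S^j_\theta(\infty)=\pr_\theta(\tau_j=\infty)$. Given $\theta$, the strategies are independent. Since $1/(1+n)=\int_0^1z^n\,dz$, the expected discounted share that player $i$ obtains by claiming at $t\in\TT$ is
\begin{equation}\label{c}
c^i_\theta(t)=e^{-\rho t}\int_0^1\prod_{j\ne i}\Big[(1-z)S^j_\theta(t)+zS^j_\theta(t-)\Big]dz .
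\end{equation}
This function is non-increasing, and we put $c^i_\theta(\infty)=0$.

We omit the index $i$ when one player is fixed. Her payoff from a strategy $\sigma$ is
\[
J(\sigma)=\phi\,\ex_1[c_1(\sigma)]-\ex_0[c_0(\sigma)]=\ex_0\big[G(\sigma,X(\sigma));\,\sigma<\infty\big],\qquad G(t,x)=\phi e^xc_1(t)-c_0(t).
\]
This is the problem of \cite{CGGK}, with discount functions that may be discontinuous. Its value function is
\[
V(t,x)=\sup_\sigma\Big\{\phi e^x\,\ex_1[c_1(t+\sigma)]-\ex_0[c_0(t+\sigma)]\Big\},
\]
the supremum being over stopping times with $t+\sigma\in\overline\TT$. Clearly $G^+\le V\le\phi e^xc_1(t)$, and $V$ is convex and Lipschitz in $e^x$. Because $c_1$ is non-increasing, $V-G$ is non-increasing in $x$.

A best response $\tau$ cannot be improved by dropping some claims, or by changing the continuation after a fixed time $t\in\TT$. Hence, almost surely,
\begin{align}
G(\tau,X(\tau))&\ge0&&\text{on }\{\tau<\infty\},\label{breakeven}\\
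\ex_0\big[G(\tau,X(\tau));\,\tau<\infty\mid\fc(t)\big]&=V(t,X(t))&&\text{on }\{\tau\ge t\}.\label{dpp}
\end{align}
No regularity of $c_\theta$ is needed for this, since $V(t,\cdot)$ is a supremum over countably many strategies. From \eqref{dpp}, $V\ge G$ and $c_0\le1$ we obtain
\begin{equation}\label{cost}
\phi\,\ex_1\big[c_1(t)-c_1(\tau)\mid\fc(t)\big]\le e^{-X(t)}\qquad\text{on }\{\tau\ge t\}.
\end{equation}

In the basic game a player can also learn $\theta$ almost perfectly by waiting. Put $c_*=\prod_{j\ne i}S^j_1(\infty)$ in the basic game and $c_*=0$ otherwise, and define
\[
u(\sigma)=\ex_0[c_0(\sigma)],\qquad Q(\sigma;x)=\phi\Big(\ex_1[c_1(\sigma)]+c_*\pr_1(\sigma=\infty)\Big)-e^{-x}u(\sigma).
\]
Then $Q(\sigma;0)\ge J(\sigma)$, and
\begin{equation}\label{relax}
V(0,x)=e^x\sup_\sigma Q(\sigma;x).
\end{equation}
To see this in the basic game, follow $\sigma$ before time $M$, and on $\{\sigma\ge M\}$ claim at $M$ if $X(M)\ge0$ and never otherwise. As $M\to\infty$ the payoff tends to $e^xQ(\sigma;x)$, because $X(M)\to+\infty$ under $\pr_1$ and $X(M)\to-\infty$ under $\pr_0$.

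\subsection{Prudent Strategies}

Call $\tau_i$ \emph{prudent} if $X_i(\tau_i)\ge\ell$ almost surely on $\{\tau_i<\infty\}$. Such a player never claims a reward whose mean, given her own signal, is negative.

\begin{Lem}\label{lem_prudent}
If $\tau_j$ is prudent, then on $\TT$ we have $\mu^j_0\le\phi\,\mu^j_1$, $0<S^j_1\le S^j_0$ and $S^j_0\ge1-\phi$. If all rivals of a player are prudent, then $c_\theta(0)=1$ and $0<c_1\le c_0$ on $\TT$, and
\begin{equation}\label{earlier}
G(t,x)\le\frac{c_0(t)}{c_0(s)}\,G(s,x)\qquad\text{for } s\le t\text{ in }\TT .
\end{equation}
\end{Lem}

\begin{proof}
The first assertions follow from the change of measure and from $S^j_1(t)\ge\pr_1(\max_{[0,t]}X_j<\ell)>0$. For $s<t$ we have $S^j_1(s)-S^j_1(t)\ge S^j_0(s)-S^j_0(t)$ and $S^j_1(s)\le S^j_0(s)$. Hence $S^j_1/S^j_0$ is non-increasing. By \eqref{c}, the ratio $c_1(t)/c_0(t)$ lies between the values of $\prod_{j\ne i}S^j_1/S^j_0$ at $t$ and at $t-$. So this ratio is non-increasing and at most $1$, which gives \eqref{earlier}.
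\end{proof}

\section{Analysis of the Game}\label{sec_analysis}

\subsection{The Main Results}

Let $\Phi$ be the standard normal distribution function. Given a boundary $b_i$ and times $s<t$ with $b_i(s)<\infty$, write
\[
\Phi^i_\theta(s,t)=\Phi\left(\frac{b_i(s)-b_i(t)+(\theta-\frac12)a_i^2(t-s)}{a_i\sqrt{t-s}}\right).
\]

\begin{Th}\label{th_main}
Let $N\ge2$, $a_1,\dots,a_N>0$, $\rho\ge0$ and $T\in(0,\infty]$.
\begin{enumerate}[label=(\roman*)]
\item For every $\phi>0$ there is an equilibrium in pure strategies. For identical players there is a symmetric one.
\item If $\phi<1$, every equilibrium is pure and strict, and has the form
\[
\tau_i=\inf\{t\in\TT:X_i(t)\ge b_i(t)\}
\]
for lower semicontinuous functions $b_i:\TT\to[\ell,\infty]$. The laws of the $\tau_i$ have no atoms in $\TT$, so that $c^i_\theta(t)=e^{-\rho t}\prod_{j\ne i}S^j_\theta(t)$.
\item The boundaries and the laws are coupled as follows. For each $i$ and each $t<T$ with $b_i(t)<\infty$,
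\begin{align}
G_i(t,b_i(t))={}&\lim_{s\uparrow T}\ex_0\big[G_i^+\big(s,b_i(t)+X_i(s-t)\big)\big]\notag\\
&+\int_t^T\Big(\Phi^i_0(t,s)\,dc^i_0(s)-\phi e^{b_i(t)}\,\Phi^i_1(t,s)\,dc^i_1(s)\Big),\label{E1}\\
\pr_0\big(X_i(t)\ge b_i(t)\big)={}&\int_0^t\Phi^i_0(s,t)\,\mu^i_0(ds),\label{E2}
\end{align}
and $\mu^i_1(ds)=e^{b_i(s)}\mu^i_0(ds)$ on $\TT$.
\end{enumerate}
\end{Th}

\begin{Th}\label{th_unique}
Let $N=2$.
\begin{enumerate}[label=(\roman*)]
\item If $\phi\le2/3$, the basic game has exactly one equilibrium, for any $a_1,a_2>0$.
\item If $\phi\le2/3$ and the players are identical, there is exactly one symmetric equilibrium, for any $\rho$ and $T$.
\item If $\phi<1$ and the players are identical, every equilibrium of the basic game is symmetric. It is determined by the number $q=\pr_0(\tau_1=\infty)$, and pays each player $\frac12(\phi-1+q^2)$. Exactly one equilibrium maximizes this payoff.
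\end{enumerate}
\end{Th}

Theorem \ref{th_main} follows from Propositions \ref{prop_exist}--\ref{prop_integral}. Theorem \ref{th_unique} is proved in Subsection \ref{subsec_unique}.

\subsection{Existence}

The next lemma says that a player loses nothing by avoiding ties. It is proved in Appendix \ref{app_secure}.

\begin{Lem}\label{lem_secure}
Suppose that the rivals of a player are prudent, and let $D\subset\TT$ be countable. Then $\sup_\sigma J(\sigma)$ is unchanged if $\sigma$ is required to be prudent and to satisfy $\pr(\sigma\in D)=0$.
\end{Lem}

Let $K_i$ be the set of pairs $(\mu^i_0,\mu^i_1)$ of laws on the compact space $\overline\TT$ that arise from prudent strategies. We give it the weak topology. It is convex, because the player can randomize.

It is also compact. By the theorem of Baxter and Chacon \cite{BC,Meyer}, every sequence of strategies has a subsequence $\tau^n$ and a limit strategy $\tau$ such that $\ex_0[Z(\tau^n)]\to\ex_0[Z(\tau)]$. Here $Z$ is any process that depends only on the signal, is continuous on $[0,\infty]$, and has an integrable supremum of $|Z|$. Take $Z=f$, $Z=fe^X$ and $Z=f\,(\ell-X)^+$ with $f\in C_c[0,\infty)$. The first two choices show that both laws converge, and the third shows that $\tau$ is prudent.

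\begin{Prop}\label{prop_exist}
There is an equilibrium in prudent strategies, which can be chosen symmetric if the players are identical. The prudent equilibria form a closed subset of $\prod_iK_i$.
\end{Prop}

\begin{proof}
Let $\xi_1,\dots,\xi_N$ be further independent uniform variables on $[0,1]$, which nobody observes. Define
\[
J^n_i=\frac1{\ex[R^-]}\,\ex\Big[R\,e^{-(\rho+1/n)\tau_i}\,\one_{\{\tau_i+\xi_i/n<\tau_j+\xi_j/n\ \text{for all }j\ne i\}}\Big].
\]
These payoffs are continuous on $\prod_iK_i$ and affine in each coordinate. By Glicksberg's fixed point theorem \cite{Gl}, the game with payoffs $J_i^n$ and strategy sets $K_i$ has an equilibrium $\tau^n$. For identical players, applying the theorem on the diagonal gives a symmetric one. Pass to a subsequence whose laws converge to those of a prudent profile $\tau$. Write $J_i=J_i(\tau)$ and $w_i=\sup_\sigma J_i(\sigma,\tau_{-i})$. Put $\chi=\pr_1(\tau_*=\infty)$ in the basic game and $\chi=0$ otherwise. We need three inequalities.

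First, let $D$ be the set of finite atoms of the limit laws. For $t\in\TT\setminus D$, the discounted share from claiming at $t$ in the $n$th game converges to $c^i_\theta(t)$. Hence $J^n_i(\sigma,\tau^n_{-i})\to J_i(\sigma,\tau_{-i})$ whenever $\pr(\sigma\in D)=0$. Lemma \ref{lem_secure} gives
\[
w_i\le\liminf_nJ^n_i(\tau^n).
\]

Second, $\sum_iJ^n_i(\tau^n)=\phi\,\ex_1[e^{-(\rho+1/n)\hat\tau^n}]-\ex_0[e^{-(\rho+1/n)\hat\tau^n}]$, where the winner's time $\hat\tau^n$ lies in $[\tau^n_*,\tau^n_*+1/n]$. Under each $\pr_\theta$, it converges in law to $\tau_*$. Outside the basic game, the function $e^{-\rho t}\one_{\{t<\infty\}}$ is continuous on $\overline\TT$, so the sum converges to $\sum_iJ_i$. In the basic game the first term is at most $\phi$, and the second expectation has lower limit at least $\pr_0(\tau_*<\infty)$. In both cases
\[
\limsup_n\sum_iJ^n_i(\tau^n)\le\sum_iJ_i+\phi\chi .
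\]

Third, \eqref{relax} gives $w_i\ge Q_i(\tau_i;0)=J_i+\phi\chi$.

Together these yield $\sum_iJ_i+N\phi\chi\le\sum_iw_i\le\sum_iJ_i+\phi\chi$. Since $N\ge2$, we get $\chi=0$ and $w_i=J_i$ for all $i$. So $\tau$ is an equilibrium. The same three inequalities hold when $J^n_i$ is replaced by the payoff \eqref{payoff} and $\tau^n$ is a convergent sequence of prudent equilibria. This proves closedness.
\end{proof}

\subsection{Properties of Equilibria}

The next two results are proved in Appendices \ref{app_prudent} and \ref{app_atoms}.

\begin{Prop}\label{prop_prudent}
In every equilibrium, all strategies are prudent.
\end{Prop}

\begin{Prop}\label{prop_atoms}
In every equilibrium, $\pr(\tau_j=t)=0$ for all $j$ and all $t\in\TT$.
\end{Prop}

Fix an equilibrium and a player. Her functions $c_0,c_1$ are now continuous and positive on $\TT$. For $t<s$ in $\TT$,
\begin{equation}\label{delay}
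0\le V(t,x)-\ex_0\big[V(s,x+X(s-t))\big]\le\phi e^x\big(c_1(t)-c_1(s)\big).
\end{equation}
Indeed, the expectation is the value when claims before $s$ are forbidden, and postponing such claims to $s$ costs at most the right-hand side. Since $V$ is Lipschitz in $e^x$, it follows that $V$ is continuous. Also $V(t,x)\ge\ex_0[G^+(s,x+X(s-t))]>0$ for $t<T$. Define
\[
b(t)=\inf\{x:V(t,x)=G(t,x)\},\qquad \tau^x=\inf\{t\in\TT:x+X(t)\ge b(t)\}.
\]
The set $\{V=G\}$ is closed and equals $\{x\ge b(t)\}$, so $b$ is lower semicontinuous. Since $V\ge0$,
\begin{equation}\label{blower}
b(t)\ge\ell+\log\frac{c_0(t)}{c_1(t)}\ge\ell .
\end{equation}
Thus, for $x<\ell$, we have $\tau^x\ge H_{\ell-x}$, where $H_y$ is the hitting time of $y$ by $X$. Its law for $y>0$ is
\begin{equation}\label{hitting}
\pr_0(H_y\in dh)=\frac{y\,e^{-y/2}}{a\sqrt{2\pi h^3}}\exp\Big(-\frac{y^2}{2a^2h}-\frac{a^2h}8\Big)dh,\qquad\pr_0(H_y=\infty)=1-e^{-y}.
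\end{equation}

\begin{Prop}\label{prop_threshold}
For each $x$, the strategy $\tau^x$ maximizes $Q(\cdot\,;x)$. The player's equilibrium strategy is $\tau^0$, and she has no other best response.
\end{Prop}

\begin{proof}
Under the measure $(\pr_0+e^x\pr_1)/(1+e^x)$, consider the gain process
\[
\frac{G^+(t,x+X(t))}{1+e^{x+X(t)}},\qquad 0\le t\le T.
\]
It is bounded and continuous, with limit $\phi\theta c_*$ at infinity if $T=\infty$. Up to a positive factor, maximizing $Q(\cdot\,;x)$ is the same as stopping this process optimally. For such a process, the first time at which it meets its Snell envelope is the smallest optimal stopping time \cite[Appendix D]{KS}. Since $V>0$ before $T$, that time is $\tau^x\wedge T$. This proves the first assertion.

Let $\sigma$ be any best response. By \eqref{relax} it maximizes $Q(\cdot\,;0)$, so the previous paragraph and \eqref{breakeven} give $\sigma\ge\tau^0$. For $x<0$, add the inequalities $Q(\tau^x;x)\ge Q(\sigma;x)$ and $Q(\sigma;0)\ge Q(\tau^x;0)$. The result is $u(\sigma)\ge u(\tau^x)$. By the strong Markov property, $u(\tau^x)=\ex_0[g(H_{\ell-x})]$ for a bounded function $g$ that does not depend on $x$. By \eqref{hitting} this is continuous in $x<\ell$. Therefore $u(\sigma)\ge u(\tau^0)$. As $\sigma\ge\tau^0$, we conclude that $c_0(\sigma)=c_0(\tau^0)$ almost surely under $\pr_0$.

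On $\{\tau^0<\sigma\}$, then, $\sigma$ is finite and $c_0$ is constant on $[\tau^0,\sigma]$. But suppose that $c_0$ is constant on an interval $[t,s]$ with $t<s$. Then so is $c_1$, because $\mu^j_0$ and $\mu^j_1$ are equivalent on $\TT$. For every $x$,
\[
V(t,x)\ge\ex_0\big[G^+(s,x+X(s-t))\big]>\ex_0\big[G(s,x+X(s-t))\big]=G(t,x),
\]
so $b(t)=\infty$ and $\tau^0$ cannot equal $t$. Hence $\sigma=\tau^0$ almost surely under $\pr_0$, and so also under $\pr_1$.
\end{proof}

\begin{Prop}\label{prop_integral}
Every equilibrium satisfies the equations of Theorem \ref{th_main}(iii).
\end{Prop}

The proof is in Appendix \ref{app_integral}.

\subsection{Uniqueness for Two Players}\label{subsec_unique}

Let $N=2$. Let $\gamma$ be the minimum of $T$ and an independent exponential time of rate $\rho$, so that $\gamma=\infty$ in the basic game. The sum of the two payoffs is $\phi\,\ex_1[e^{-\rho\tau_*};\tau_*<\infty]-\ex_0[e^{-\rho\tau_*};\tau_*<\infty]$. Hence, for every profile,
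\begin{equation}\label{sum}
J_1+J_2=\phi-1+\ex\Big[S^1_0(\gamma)S^2_0(\gamma)-\phi\,S^1_1(\gamma)S^2_1(\gamma)\Big].
\end{equation}

Fix an equilibrium and a player. Write $S[\sigma]$ for the survival function under $\pr_0$ of a strategy $\sigma$ of hers. Put $S=S[\tau^0]$, and let $\hat S$ be the survival function of her rival under $\pr_0$. We first show that moving the boundary changes $S$ by a controlled proportion.

\begin{Lem}\label{lem_shift}
Let $k\ge\phi/(1-\phi)$ and $t\in\overline\TT$. Then
\[
S[\tau^x](t)\le\big(1+k(1-e^x)\big)S(t)\quad\text{for }x\le0,
\]
and the reverse inequality holds for $x\ge0$.
\end{Lem}

\begin{proof}
For $x<\ell$ put $y=\ell-x$. By the strong Markov property, $S[\tau^x](t)=\ex_0[g(H_y)]$, where $0\le g\le1$ does not depend on $x$. Divide the law \eqref{hitting} by $1-e^{-y}$. The atom at infinity becomes $1$. The density depends on $y$ only through the factor
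\[
\frac{y}{2\sinh(y/2)}\,e^{-y^2/(2a^2h)},
\]
which decreases in $y$. So $S[\tau^x](t)/(1-\phi e^x)$ is non-decreasing in $x<\ell$. Comparison with $x=0$ proves the lemma for $k=\phi/(1-\phi)$ and $x<\ell$. For $x\ge\ell$ the lower bound is trivial, and a larger $k$ weakens both bounds.
\end{proof}

Define $\psi(d)=\int_0^d(d-\zeta)(1-\zeta)^{-2}d\zeta\ge0$ for $d<1$, and $\psi(d)=\infty$ for $d\ge1$. Jensen's inequality for the density $2(1-s)$ on $[0,1]$ gives
\begin{equation}\label{jensen}
\psi(d)=d^2\int_0^1\frac{1-s}{(1-sd)^2}\,ds\ge\frac{d^2}{2(1-d/3)^2},\qquad d<1 .
\end{equation}
The following estimate is the key to uniqueness. Its proof integrates the optimality of $\tau^x$ over the starting point $x$, as in envelope arguments \cite{MSeg}.

\begin{Prop}\label{prop_loss}
For $k\ge\phi/(1-\phi)$ and every strategy $\sigma$,
\[
J(\tau^0)-J(\sigma)\ge\ex\left[k\,\hat S(\gamma)S(\gamma)\,\psi\left(\frac{S[\sigma](\gamma)-S(\gamma)}{k\,S(\gamma)}\right)\right].
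\]
\end{Prop}

\begin{proof}
\underline{Step 1.} For any $\sigma$ and $x$,
\begin{equation}\label{lattice}
Q(\sigma\wedge\tau^x;x)+Q(\sigma\vee\tau^x;x)=Q(\sigma;x)+Q(\tau^x;x).
\end{equation}
Since $\tau^x$ is optimal, each term on the left is at least $Q(\sigma;x)$.

For $x\le0$ put $\sigma_x=\sigma\wedge\tau^x$ and $\Psi(x)=Q(\sigma_x;x)-Q(\sigma;x)\ge0$. If $x'<x\le0$, then $\sigma_x=\sigma_{x'}\wedge\tau^x$. Hence $Q(\sigma_x;x)\ge Q(\sigma_{x'};x)$, which means that
\[
\Psi(x)\ge\Psi(x')+(e^{-x'}-e^{-x})\big(u(\sigma_{x'})-u(\sigma)\big).
\]
The last factor is nonnegative and monotone in $x'$. Summing over finer and finer partitions gives
\[
Q(\sigma\wedge\tau^0;0)-Q(\sigma;0)\ge\int_{-\infty}^0e^{-x}\big(u(\sigma\wedge\tau^x)-u(\sigma)\big)\,dx .
\]
The same argument with $\sigma_x=\sigma\vee\tau^x$ and $0\le x<x'$ gives
\[
Q(\sigma\vee\tau^0;0)-Q(\sigma;0)\ge\int_0^\infty e^{-x}\big(u(\sigma)-u(\sigma\vee\tau^x)\big)\,dx .
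\]
By \eqref{lattice}, the two left-hand sides add up to $Q(\tau^0;0)-Q(\sigma;0)$, which is at most $J(\tau^0)-J(\sigma)$.

\underline{Step 2.} Say that a strategy \emph{outlasts} $\gamma$ if it is infinite or larger than $\gamma$. The number $u(\sigma)$ is the $\pr_0$-probability that $\sigma$ does not outlast $\gamma$ and precedes the rival's claim. Let $\sigma\le\sigma'$. If $\sigma'$ and the rival outlast $\gamma$ but $\sigma$ does not, then this event occurs for $\sigma$ and not for $\sigma'$. Therefore
\[
u(\sigma)-u(\sigma')\ge\ex\Big[\hat S(\gamma)\big(S[\sigma'](\gamma)-S[\sigma](\gamma)\big)\Big].
\]
Since $S[\sigma\wedge\tau^x]\le S[\sigma]\wedge S[\tau^x]$ and $S[\sigma\vee\tau^x]\ge S[\sigma]\vee S[\tau^x]$, Step 1 yields
\[
J(\tau^0)-J(\sigma)\ge\ex\left[\hat S\left(\int_{-\infty}^0e^{-x}\big(S[\sigma]-S[\tau^x]\big)^+dx+\int_0^\infty e^{-x}\big(S[\tau^x]-S[\sigma]\big)^+dx\right)\right],
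\]
with all functions evaluated at $\gamma$.

\underline{Step 3.} Put $d=(S[\sigma]-S)/(kS)$ and substitute $\zeta=1-e^x$. By Lemma \ref{lem_shift}, the sum of the two integrals is at least
\[
kS\left(\int_0^1\frac{(d-\zeta)^+}{(1-\zeta)^2}\,d\zeta+\int_{-\infty}^0\frac{(\zeta-d)^+}{(1-\zeta)^2}\,d\zeta\right)=kS\,\psi(d).\qedhere
\]
\end{proof}

\begin{Lem}\label{lem_finite}
If $a_1\ge a_2$, then $\pr_1(\tau_1=\infty)=0$ in every equilibrium of the basic game.
\end{Lem}

\begin{proof}
By prudence, $c^1_1(t)\ge\pr_1(\max_{[0,t]}X_2<\ell)=e^{-a_2^2t/8-o(t)}$. Under $\pr_1$ we have $X_1(t)/t\to a_1^2/2$, so $c^1_1(t)e^{X_1(t)}\to\infty$. On $\{\tau_1\ge t\}$, inequality \eqref{cost} gives
\[
\pr_1\big(\tau_1=\infty\mid\fc_1(t)\big)\le\frac1{\phi\,c^1_1(t)\,e^{X_1(t)}}\longrightarrow0 .
\]
By L\'evy's zero-one law, the left side tends to $1$ on $\{\tau_1=\infty\}$. So that event is null.
\end{proof}

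\begin{proof}[Proof of Theorem \ref{th_unique}]
Existence is part of Theorem \ref{th_main}. Let $(\tau_1,\tau_2)$ and $(\tilde\tau_1,\tilde\tau_2)$ be equilibria. In each of them, let each player deviate to her strategy from the other. Let $\mathcal R\ge0$ be the sum of the four losses. Equilibria are strict, so $\mathcal R=0$ only if the two coincide. Writing $\mathcal W=J_1+J_2$ and $\Delta^i_\theta=\tilde S^i_\theta(\gamma)-S^i_\theta(\gamma)$, we get from \eqref{sum}
\[
\mathcal R=\mathcal W(\tau_1,\tau_2)+\mathcal W(\tilde\tau_1,\tilde\tau_2)-\mathcal W(\tilde\tau_1,\tau_2)-\mathcal W(\tau_1,\tilde\tau_2)=\ex\big[\Delta^1_0\Delta^2_0-\phi\,\Delta^1_1\Delta^2_1\big].
\]
In the basic game $\Delta^1_1\Delta^2_1=0$ by Lemma \ref{lem_finite}. For symmetric equilibria $\Delta^1_1\Delta^2_1$ is a square. So in all three parts of the theorem,
\begin{equation}\label{upper}
\mathcal R\le\ex\big[\Delta^1_0\Delta^2_0\big].
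\end{equation}

\emph{Parts (i) and (ii).} Since $\phi\le2/3$, we may take $k=2$ in Proposition \ref{prop_loss}. Drop the subscript $0$ and the argument $\gamma$, and put $d_i=\Delta^i/(2S^i)$ and $\tilde d_i=\Delta^i/(2\tilde S^i)$. Then $\mathcal R\ge\ex[\Sigma]$, where
\[
\Sigma=2S^1S^2\big(\psi(d_1)+\psi(d_2)\big)+2\tilde S^1\tilde S^2\big(\psi(-\tilde d_1)+\psi(-\tilde d_2)\big)\ge0 .
\]
We claim that $\Sigma>\Delta^1\Delta^2$ wherever $\Delta^1\Delta^2>0$. The expression $\Sigma$ is symmetric in the two equilibria, so we may assume $\Delta^1,\Delta^2>0$. Then $0<\tilde d_i<d_i$. We may also assume $d_i<1$, since otherwise $\Sigma=\infty$. Put
\[
m=(1-d_1/3)^{-1}(1-d_2/3)^{-1}>1 .
\]
By \eqref{jensen} and the inequality of arithmetic and geometric means,
\[
\psi(d_1)+\psi(d_2)\ge m\,d_1d_2,\qquad
\psi(-\tilde d_1)+\psi(-\tilde d_2)\ge\frac{\tilde d_1\tilde d_2}{(1+\tilde d_1/3)(1+\tilde d_2/3)}\ge\frac{\tilde d_1\tilde d_2}m .
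\]
Hence $\Sigma\ge\frac12(m+1/m)\,\Delta^1\Delta^2>\Delta^1\Delta^2$, as claimed.

By \eqref{upper} we have $\ex[\Sigma]\le\ex[\Delta^1\Delta^2]$. The claim therefore forces $\Delta^1\Delta^2\le0$ almost surely. Then \eqref{upper} gives $\mathcal R=0$, and the equilibria coincide.

\emph{Part (iii).} Put $q_i=\pr_0(\tau_i=\infty)$. Exchanging the rules of the two players gives another equilibrium. For this pair \eqref{upper} reads $\mathcal R\le-(q_1-q_2)^2$, so $\mathcal R=0$ and the equilibrium is symmetric. If two equilibria have the same $q$, then \eqref{upper} shows that they coincide. The formula for the payoff follows from \eqref{sum} and Lemma \ref{lem_finite}. Finally, the set of equilibria is compact by Propositions \ref{prop_exist} and \ref{prop_prudent}. The function $q=\mu^1_0(\{\infty\})$ is upper semicontinuous on it, so it attains its maximum.
\end{proof}

\section{Study of the Time of the Claim}\label{sec_time}

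In this section the players are identical, with signal strength $a$. In the proofs we rescale time so that $a=1$.

\subsection{Behavior in the Long Run}

As time passes without a claim, a player demands more and more evidence. The next result gives the rate, which does not depend on the prior or on the size of the reward.

\begin{Th}\label{th_tail}
In every symmetric equilibrium of the basic game, with common boundary $b$,
\[
\lim_{t\to\infty}\frac1t\log\pr_1(\tau_i>t)=-\frac{a^2}{2(\sqrt N+1)^2},\qquad
\liminf_{t\to\infty}\frac{b(t)}t=\frac{a^2}2\cdot\frac{\sqrt N-1}{\sqrt N+1}.
\]
\end{Th}

\begin{proof}
Write $\tau=\tau_i$, $S=S^i_1$ and $\Lambda=-\log S$, so that $c_1=S^{N-1}$. Put $I(\kappa)=\frac12\big((\frac12-\kappa)^+\big)^2$. The number $\lambda=\frac12(\sqrt N+1)^{-2}$ is the only root of $\lambda=I((N-1)\lambda)$.

Let $A=\{\tau>t,\ X(t)\ge(N-1)\Lambda(t)+\ell+\log4\}$. By \eqref{cost}, $\ex_1[c_1(\tau)\mid\fc(t)]\ge\frac34c_1(t)$ on $A$. Since $S$ is continuous,
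\[
\ex_1[c_1(\tau);\tau>t]\le S(t)^N/N\le\tfrac12c_1(t)S(t).
\]
Hence $\pr_1(A)\le\frac23S(t)$, and so
\[
S(t)\le3\,\pr_1\big(X(t)<(N-1)\Lambda(t)+\ell+\log4\big).
\]
By the Gaussian tail bound, every finite limit point $\lambda'$ of $\Lambda(t)/t$ satisfies $\lambda'\ge I((N-1)\lambda')$. Thus $\liminf\Lambda(t)/t\ge\lambda$. By \eqref{blower} and $c_0\ge(1-\phi)^{N-1}$, it follows that
\[
\kappa:=\liminf_{t\to\infty}b(t)/t\ge(N-1)\lambda .
\]

Conversely, let $0\le\kappa'<\kappa$. We have $b\ge\ell$ everywhere and $b(s)\ge1+\kappa's$ for large $s$. By the Markov property, for some constant $C>0$,
\[
S(t)\ge C\,\pr_1\big(X(s)<1+\kappa's\text{ for all }s\le t\big)=e^{-I(\kappa')t-o(t)}.
\]
So $\limsup\Lambda(t)/t\le I(\kappa)\le I((N-1)\lambda)=\lambda$. The last inequality would be strict if $\kappa>(N-1)\lambda$. Both assertions follow.
\end{proof}

\subsection{Many Players}

Pooling the signals of $N$ players would reveal $\theta$ almost at once, and would yield a total payoff $\phi-o(1)$. Competition destroys all of it.

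\begin{Th}\label{th_many}
Fix $\phi<1$, $a$, $\rho$ and $T$. For each $N$ choose any equilibrium, symmetric or not, and put $t_N(z)=z^2/(2a^2\log N)$. Then for every $z\ge\ell$, as $N\to\infty$,
\[
\pr_1\big(\tau_*>t_N(z)\big)\to\frac{1-\phi}{\phi\,(e^z-1)},\qquad
\pr_0\big(\tau_*>t_N(z)\big)\to\frac{1-\phi}{1-e^{-z}} .
\]
Moreover, $\pr_0(\tau_*<\infty)\to\phi$ and $\sum_iJ_i\to0$.
\end{Th}

\begin{proof}
For fixed $x,z>0$, we have
\begin{equation}\label{gauss}
\pr_\theta\big(X_i(t_N(z))\ge x\big)=N^{-x^2/z^2+o(1)},\qquad
\pr_\theta\Big(\max_{[0,t_N(z)]}X_i\ge x\Big)=N^{-x^2/z^2+o(1)} .
\end{equation}
Put $\Lambda_\theta(z)=-\log\pr_\theta(\tau_*>t_N(z))$ and $L=\ell+\Lambda_1-\Lambda_0$. These continuous functions depend on $N$. After the change of time, $d\Lambda_\theta=\sum_id\mu^i_\theta/S^i_\theta$. Lemma \ref{lem_prudent} gives $d\Lambda_0\le\phi\,d\Lambda_1$, and hence
\begin{equation}\label{dL}
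(1-\phi)\,d\Lambda_1\le dL\le d\Lambda_1 .
\end{equation}
By prudence and \eqref{gauss}, $S^i_\theta(t_N(z))\to1$. So $c^i_\theta(t_N(z))=(1+o(1))e^{-\Lambda_\theta(z)}$. Both statements hold uniformly in $i$ and locally uniformly in $z$. We record two consequences.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item By \eqref{breakeven}, a player who claims at $t_N(z)$ has $X_i\ge L(z)-o(1)$, locally uniformly in $z$.
\item For $\eps>0$, claims made by time $t_N(z)$ with $X_i>z+\eps$ contribute $o(1)$ to $\Lambda_\theta(z)$. Indeed, by \eqref{gauss} their expected number is at most $N^{1-(z+\eps)^2/z^2+o(1)}$.
\end{enumerate}

\underline{Step 1:} $L(z)\to\max(\ell,z)$. By (a), (b) and \eqref{dL}, the increase of $L$ on $\{z'\le z:L(z')>z+2\eps\}$ is $o(1)$. As $L$ is continuous, non-decreasing and starts at $\ell$, we get $\limsup L(z)\le\max(\ell,z)$. In particular $\Lambda_0(z)$ and $\Lambda_1(z)$ stay bounded.

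For the lower bound, note that $\sum_iJ_i\le\phi$, so some player $i$ has $J_i\le\phi/N$. Let $0<x<z$. She could claim at $t_N(z)$ if $X_i\ge x$ at that time, and never otherwise. By \eqref{gauss},
\[
G_i(t_N(z),x)\le N^{-1+x^2/z^2+o(1)}\to0 .
\]
The left side equals $e^{-\Lambda_0(z)}(e^{x-L(z)}-1)+o(1)$. Hence $\liminf L(z)\ge x$, which completes the step.

\underline{Step 2.} By Step 1 and \eqref{dL}, $\Lambda_\theta(\ell)\to0$. Let $\ell\le z_1<z_2$. By (a) and (b), claims between $t_N(z_1)$ and $t_N(z_2)$ have $z_1-o(1)\le X_i\le z_2+\eps$, apart from a contribution $o(1)$. The change of measure then bounds the increments over $[z_1,z_2]$:
\[
(e^{z_1}-1)\,\Delta\Lambda_0-o(1)\le\Delta L\le(e^{z_2+\eps}-1)\,\Delta\Lambda_0+o(1).
\]
Here $\Delta L\to z_2-z_1$. Summing over fine partitions of $[\ell,z]$, we obtain
\[
\Lambda_0(z)\to\int_\ell^z\frac{dy}{e^y-1}=\log\frac{1-e^{-z}}{1-\phi},\qquad
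\Lambda_1(z)\to\log\frac{1-e^{-z}}{1-\phi}+z-\ell .
\]
These are the two stated limits.

\underline{Step 3.} Multiply \eqref{breakeven} by $e^{\rho\tau_i}$, take expectations and sum over $i$. This gives $\pr_0(\tau_*<\infty)\le\phi\,\pr_1(\tau_*<\infty)\le\phi$. Also
\[
0\le\sum_iJ_i\le\phi-e^{-\rho t_N(z)}\,\pr_0\big(\tau_*\le t_N(z)\big).
\]
By Step 2, $\pr_0(\tau_*\le t_N(z))$ tends to $\phi$ when first $N\to\infty$ and then $z\to\infty$. The remaining assertions follow.
\end{proof}

In large common-value auctions, signals with unbounded likelihood ratios drive the price to the true value \cite{Wilson,Milgrom}. Our signals have unbounded likelihood ratios too, yet the outcome does not reveal $\theta$. The race is over before the most optimistic player has become certain.

\section{Concluding Remarks and Future Research}\label{sec_conclusion}

The race has an equilibrium for all values of the parameters. When the mean reward is negative, each player in each equilibrium solves a stochastic deadline problem of the type studied in \cite{CGGK}, with a deadline whose law is continuous. Three questions remain open.
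\begin{enumerate}
\item Is the equilibrium of the basic two-player game unique for $2/3<\phi<1$? The condition $\phi\le2/3$ enters only through the bound $b_i\ge\log(3/2)$ in the proof of Lemma \ref{lem_shift}. Any proof of that bound would extend Theorem \ref{th_unique}.
\item Is the equilibrium unique for $N\ge3$? The exchange argument uses \eqref{sum} in a way that is special to two players. Theorem \ref{th_many} shows only that all equilibria agree in the limit.
\item Are the boundaries finite and continuous on $(0,T)$, and does every solution of the system in Theorem \ref{th_main}(iii) come from an equilibrium?
\end{enumerate}

\appendix
\section{Proofs of Technical Results}

\subsection{Proof of Lemma \ref{lem_secure}}\label{app_secure}

Take any strategy $\sigma$. Dropping claims does not lower the payoff where $G\le0$, so we may assume $G(\sigma,X(\sigma))>0$ on $\{\sigma<\infty\}$. Then $\sigma>0$, because $G(0,0)=\phi-1<0$.

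For $\delta>0$, define $\sigma^\delta$ as follows. The player privately simulates a path of length $\delta$ with the $\pr_0$-law of $X$, and continues it with the increments of her true signal. She applies the rule $\sigma$ to this path. If the rule stops at a finite time $t\ge\delta$, she claims at real time $t-\delta$. Otherwise she never claims.

Under $\pr_0$ the combined path has the law of $X$. Under $\pr_1$ its law is within $O(\sqrt\delta)$ of that of $X$ in total variation. Hence
\[
J(\sigma^\delta)=\phi\,\ex_1[c_1(\sigma-\delta);\sigma\ge\delta]-\ex_0[c_0(\sigma-\delta);\sigma\ge\delta]+O(\sqrt\delta).
\]
As $\delta\downarrow0$ this tends to $\ex_0[G(\sigma-,X(\sigma));\sigma<\infty]$, which is at least $J(\sigma)$ by \eqref{earlier}.

For all but countably many $\delta$ we have $\pr_0(\sigma^\delta\in D)=0$, and therefore $\pr(\sigma^\delta\in D)=0$. Finally, drop the claims of $\sigma^\delta$ at which $G\le0$. This does not lower the payoff, and it makes the strategy prudent because $c_1\le c_0$. \qed

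\subsection{Proof of Proposition \ref{prop_prudent}}\label{app_prudent}

Suppose that some strategy is not prudent. Let $t^*$ be the supremum of those $t\in\TT$ for which $X_j(\tau_j)\ge\ell$ almost surely on $\{\tau_j<t\}$, for all $j$. Then $t^*\in\TT$, and $t^*$ itself has this property. In particular $0<S^j_1(t^*-)\le S^j_0(t^*-)$.

\underline{Step 1:} $S^j_1(t^*)\le S^j_0(t^*)$ for all $j$. Fix a player $j$. If no rival has an atom at $t^*$, then $0<c_1(t^*)\le c_0(t^*)$. By \eqref{breakeven} her claims at $t^*$ have $X\ge\ell$, and the inequality follows.

Otherwise, \eqref{c} gives $\delta>0$ such that $c_1(s)\le c_1(t^*)-\delta$ for all $s>t^*$. Let $x_0=\inf\{x:V(t^*,x)=G(t^*,x)\}$. By \eqref{dpp}, $X(t^*)\ge x_0$ on $\{\tau_j=t^*\}$. On $\{\tau_j>t^*\}$, her conditional payoff given $\fc(t^*)$ is $\phi e^{X(t^*)}\bar v-\bar u$, where
\[
\bar v=\ex_1[c_1(\tau_j)\mid\fc(t^*)]\le c_1(t^*)-\delta,\qquad \bar u=\ex_0[c_0(\tau_j)\mid\fc(t^*)].
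\]
The same continuation rule is available from any starting point, so $\phi e^x\bar v-\bar u\le V(t^*,x)$ for all $x$. If $X(t^*)>x_0$, choose $x<X(t^*)$ with $V(t^*,x)=G(t^*,x)$. Then
\[
\phi e^{X(t^*)}\bar v-\bar u\le G(t^*,X(t^*))-\phi\delta\big(e^{X(t^*)}-e^x\big)<G(t^*,X(t^*)),
\]
contrary to \eqref{dpp}. Thus $X(t^*)\le x_0$ on $\{\tau_j>t^*\}$.

So the likelihood ratio $e^{X(t^*)}$ is at least as large on $\{\tau_j=t^*\}$ as on $\{\tau_j>t^*\}$. It follows that $S^j_1(t^*)/S^j_1(t^*-)\le S^j_0(t^*)/S^j_0(t^*-)$, which completes the step.

\underline{Step 2.} By Step 1 and \eqref{c}, $0<c^i_1(t^*)\le c^i_0(t^*)$ for all $i$. By \eqref{breakeven}, all claims at $t^*$ have $X_i\ge\ell$. This is already a contradiction if $t^*=T$.

If $t^*<T$, we now have $0<S^j_1(t^*)\le S^j_0(t^*)$. By right-continuity, $0<c^i_1\le c^i_0/\phi$ on some interval $(t^*,t^*+\eps)$, for all $i$. By \eqref{breakeven}, claims in this interval have $X_i\ge0$. Therefore $S^j_1\le S^j_0$ there, and so $c^i_1\le c^i_0$ there. Using \eqref{breakeven} once more, these claims have $X_i\ge\ell$. This contradicts the definition of $t^*$. \qed

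\subsection{Proof of Proposition \ref{prop_atoms}}\label{app_atoms}

Prudence excludes an atom at $0$. Suppose that $\tau_j$ has an atom at $t_0\in\TT$ with $t_0>0$, and fix $i\ne j$. Throughout, $s=t_0-\eps$ increases to $t_0$ along times that are not atoms for any player. We show that player $i$ claims fairly often just before $t_0$, and that player $j$ should then claim earlier.

\underline{Step 1: player $i$.} By \eqref{c}, $\Delta=c^i_1(t_0-)-c^i_1(t_0)>0$. On $\{\tau_i\ge s\}$, inequality \eqref{cost} gives
\[
\phi\,\Delta\;\pr_1\big(\tau_i\ge t_0\mid\fc_i(s)\big)\le e^{-X_i(s)} .
\]
The event $\{\tau_i\ge t_0\}$ belongs to $\sigma(\bigcup_{s<t_0}\fc_i(s))$. By martingale convergence, $e^{-X_i(t_0)}\ge\phi\Delta$ on this event. The event has positive probability, so the essential supremum $\beta$ of $X_i(t_0)$ on it is finite.

Fix $\eta>0$. By continuity of paths, $\pr_0(\tau_i>s,\ X_i(s)>\beta-\eta)$ stays bounded away from $0$. The increment $X_i(t_0)-X_i(s)$ is independent of this event, and exceeds $\eta$ with probability $\exp\big(-(\eta^2+o(1))/(2a_i^2\eps)\big)$. If both events occur, then $X_i(t_0)>\beta$, which forces $\tau_i<t_0$. Since $\eta$ is arbitrary,
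\begin{equation}\label{hazard}
\pr_0(s<\tau_i<t_0)\ge e^{-o(1)/\eps}.
\end{equation}

\underline{Step 2: player $j$.} We omit her index. By \eqref{dpp}, $V=G$ at $(t_0,X(t_0))$ on $\{\tau=t_0\}$, and $X(t_0)$ has a continuous law. So there are $x_0$ and $\delta>0$ such that
\[
V(t_0,x)=G(t_0,x)\ge0\ \text{ for }x\ge x_0,\qquad\pr_0\big(\tau=t_0,\ X(t_0)>x_0+3\delta\big)>0 .
\]
Put $g=G(t_0,x_0+\delta)>0$ and $\sigma=\tau\wedge t_0$, and let
\[
A=\{\tau\ge s,\ X(s)>x_0+2\delta\},\qquad B=\Big\{\min_{[s,t_0]}X\ge x_0+\delta\Big\}.
\]
By \eqref{dpp}, her payoff on $A$ is $\ex_0[Z;A]$, where $Z=G(\sigma,X(\sigma))$ if $\tau<t_0$ and $Z=V(t_0,X(t_0))$ otherwise. Since $e^X$ is a $\pr_0$-martingale, claiming at $s$ on $A$ would give $\ex_0[G(s,X(\sigma));A]$. Optimality therefore requires
\begin{equation}\label{nogain}
\ex_0\big[G(s,X(\sigma))-Z;\,A\big]\le0 .
\end{equation}

The integrand is at least $-1$, because $Z\le\phi e^{X(\sigma)}c_1(s)$. Moreover $\pr_0(A\setminus B)\le e^{-C/\eps}$ for some $C>0$ and all small $\eps$.

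On $A\cap B$ we have $Z=G(\sigma,X(\sigma))$. By \eqref{earlier}, $Z\ge0$ there and the integrand is at least $(c_0(s)/c_0(\sigma)-1)Z\ge0$. On $A\cap B\cap\{\tau=t_0\}$ it is at least $g\,\pr_0(s<\tau_i<t_0)$, because $c_0(s)/c_0(t_0)\ge S^i_0(s)/S^i_0(t_0-)$. The probability of this last event stays bounded away from $0$, by continuity of paths.

By \eqref{hazard}, the left side of \eqref{nogain} is thus at least $e^{-o(1)/\eps}-e^{-C/\eps}$. This is positive for small $\eps$, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop_integral}}\label{app_integral}

Fix a player and write $\tau=\tau^0$. If $\tau<\infty$ and $X(\tau)>b(\tau)$, then $\liminf_{s\uparrow\tau}b(s)>b(\tau)$. Any time $t$ with this property is isolated from the left in the set $\{b<r\}$ for some rational $r$, so there are only countably many such times. By Proposition \ref{prop_atoms}, $X(\tau)=b(\tau)$ almost surely on $\{\tau<\infty\}$. The change of measure gives $d\mu_1=e^b\,d\mu_0$. Since $X(t)\ge b(t)$ implies $\tau\le t$, the strong Markov property gives \eqref{E2}.

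For \eqref{E1}, put $\mathcal L=\frac{a^2}2(\partial_{xx}-\partial_x)$. On $(0,T)\times\mathbb R$ define the distributions
\[
\mathfrak m=-(\partial_t+\mathcal L)V,\qquad \mathfrak n=-(\partial_t+\mathcal L)G=\big(dc_0(t)-\phi e^x\,dc_1(t)\big)\,dx .
\]
By \eqref{delay}, $\mathfrak m$ is a measure with $0\le\mathfrak m\le-\phi e^x\,dc_1(t)\,dx$. In particular it does not charge the graph of $b$. It vanishes on the open set $\{x<b(t)\}$, where $V$ is space-time harmonic.

Let $K$ be rational and $f\in C_c^\infty(K,\infty)$, and put $F(t)=\int(V-G)(t,x)f(x)\,dx$. This function is continuous and locally of finite variation, with
\[
dF(t)=-\Big(\int(V-G)(t,x)\,\mathcal L^*f(x)\,dx\Big)dt+\int f(x)\,(\mathfrak n-\mathfrak m)(dt,dx).
\]
On $\{t:b(t)\le K\}$, both $F$ and the first term vanish. A continuous function of finite variation has no variation on its zero set. Hence $\mathfrak m=\mathfrak n$ on $\{t:b(t)\le K\}\times(K,\infty)$. Varying $K$, we conclude that $\mathfrak m=\one_{\{x\ge b(t)\}}\mathfrak n$.

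Since $0\le V\le e^x$, uniqueness for the backward heat equation gives Duhamel's formula. For $t<s<T$ it reads
\begin{align*}
V(t,x)={}&\ex_0\big[V(s,x+X(s-t))\big]+\int_t^s\pr_0\big(x+X(h-t)\ge b(h)\big)\,dc_0(h)\\
&-\phi e^x\int_t^s\pr_1\big(x+X(h-t)\ge b(h)\big)\,dc_1(h).
\end{align*}
Let $s\uparrow T$. If $T<\infty$, then $V(s,\cdot)\to G^+(T,\cdot)$. If $T=\infty$, the bounds $G^+\le V\le\phi e^xc_1$ show that the first term has the limit $\phi e^xc_*$, and so does the same term with $G^+$ in place of $V$. Taking $x=b(t)$, where $V=G$, gives \eqref{E1}. \qed

\end{document}
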